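\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Erw}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{w.h.p.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
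\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Warning Propagation: a sharp criterion for exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warning Propagation is a message passing scheme with a finite alphabet and an arbitrary local update rule. We study it on multi-type random graphs whose degrees have finite variance, assuming that the message distribution has a limit. Let $\rho$ be the spectral radius of the matrix which counts the changes caused by one changed message. We prove that if $\rho<\theta<1$, then with high probability, simultaneously for all $t$, at most $O(\theta^tn)+\omega$ messages ever change after round $t$, where $\omega\to\infty$ arbitrarily slowly. The process reaches its final orbit within $\ln n/\ln(1/\theta)$ rounds, and it tolerates an adversary who controls a small linear number of vertices. For a stable limit, $\rho<1$ is also necessary for exponential convergence, and it holds automatically for monotone processes. This strengthens a theorem of Cooley, Lee and Ravelomanana. It also corrects that theorem, which fails when $\rho>1$.
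\hfill[MSc: 05C80]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and contributions}

Many algorithms on random graphs repeat one local deduction for as long as it has any effect. Examples are the peeling process for cores~\cite{PSW}, the pure literal rule and bootstrap percolation. Warning Propagation (WP) is their common form: each directed edge carries a letter from a finite alphabet, which is repeatedly recomputed from the letters on the preceding edges. Any fixed number of rounds can be analysed on a Galton--Watson tree. The difficulty is to control what happens afterwards.

The most general statement of this kind that we know of is due to Cooley, Lee and Ravelomanana \cite[Theorem~1.3]{CLR}. Suppose that the message distribution on the tree tends to a stable fixed point. Their theorem asserts that for each $\delta>0$ there is a $t_0$ such that, with high probability (\whp), every later message vector differs from the one at time $t_0$ in fewer than $\delta n$ places. It gives no bound on $t_0$, it does not cover the last $o(n)$ messages, and it requires the degrees to have super-exponential tails.

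We show that convergence is governed by the spectral radius $\rho$ of an explicit finite matrix. For $\rho<1$ we improve on~\cite{CLR} in four ways.
\begin{itemize}
\item One may take $t_0=\ln(1/\delta)/\ln(1/\theta)+O(1)$ for any $\theta\in(\rho,1)$. This range of $\theta$ is optimal when the limit has full support.
\item The estimate holds at all scales, down to an essentially bounded number of messages. This gives a logarithmic bound on the total running time.
\item A small linear number of vertices may be controlled by an adversary.
\item The degrees need only have finite variance. We assume no separate bound on the maximum degree and no speed of local convergence.
\end{itemize}
Stability implies $\rho<1$ for monotone processes, but not in general. When $\rho>1$ the assertion of~\cite{CLR} is false.

\subsection{Random graph model}

The vertices of our random graph $\GG$ fall into classes $V_1,\dots,V_k$ of size $\Theta(n)$. For a vertex of $V_i$, the numbers of neighbours in the $k$ classes are asymptotically distributed as a random vector $\cZ_i=(\cZ_{i1},\dots,\cZ_{ik})$ with finite variance. Given all these numbers, $\GG$ is uniformly random up to a constant factor. The formal requirements are in Assumption~\ref{ass}. They cover $G(n,d/n)$, sparse block models, factor graphs of random hypergraphs, and graphs with given degrees, including power laws with exponent greater than~$3$.

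Let $\cK$ be the set of pairs $(i,j)$ with $\Erw\cZ_{ij}>0$. A directed edge from $V_i$ to $V_j$ has \emph{type} $(i,j)$.

\subsection{Warning Propagation}

Each type $\kappa\in\cK$ has a finite alphabet $\Sigma_\kappa$. We take these to be disjoint, so that a letter determines its type, and denote their union by $\Sigma$. Each type $\kappa=(i,j)$ also has an \emph{update rule} $\varphi_\kappa$, which maps finite multisets of letters with types of the form $(h,i)$ to $\Sigma_\kappa$. The message on a directed edge $(v,w)$ of type $\kappa$ evolves by
\begin{equation}\label{eq:WP}
\mu_{v\to w}(t+1)=\varphi_\kappa\bigl(\{\!\{\mu_{u\to v}(t):uv\in E(\GG),\ u\ne w\}\!\}\bigr).
\end{equation}
A \emph{message distribution} is a vector $Q\in[0,1]^\Sigma$ with mass one on each $\Sigma_\kappa$. The initial messages $\mu(0)$ are drawn independently from a message distribution $Q_0$.

On the tree, one round transforms a message distribution $Q$ into another one, $\phi(Q)$. We write $Q_t=\phi^t(Q_0)$ and suppose that $Q_t\to P$. Three numbers are attached to $P$; all are defined formally in Section~\ref{sec:fp}.
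\begin{itemize}
\item $\lambda$ is the spectral radius of the derivative of $\phi$ at $P$. We call $P$ \emph{stable} if $\lambda<1$. This is implied by stability in the sense of~\cite{CLR}.
\item $\rho$ is the spectral radius of the \emph{change matrix}. This matrix records how changing one input from $\sigma$ to $\tau$ changes the output, when the other inputs are drawn from $P$.
\item $\rho_0$ is defined like $\rho$, using only letters in the support of $P$.
\end{itemize}

\subsection{Main results}

Let $N_t$ be the number of directed edges whose message is not constant on the time interval $[t,\infty)$. For a vertex set $B$, a \emph{$B$-run} is a sequence of message vectors in which the vertices outside $B$ start from $\mu(0)$ and obey~\eqref{eq:WP}, while the vertices of $B$ send arbitrary letters of the correct types at all times.

\begin{theorem}\label{thm:main}
Let $\GG$ satisfy Assumption~\ref{ass}, and suppose that $Q_t\to P$ and $\rho<\theta<1$. There is a constant $C$ such that the following hold for any $\omega=\omega(n)\to\infty$.
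\begin{enumerate}[label=(\roman*)]
\item W.h.p.\ we have $N_t\le C\theta^tn+\omega$ for all $t\ge0$ simultaneously.
\item W.h.p.\ the sequence $\mu(t)$ is periodic from time $\ln n/\ln(1/\theta)$ onwards, and at most $\omega$ messages vary after this time. In particular, if WP converges, then it has converged by this time.
\item For each fixed $t$ there is $\gamma>0$ such that \whp\ the following is true. For every set $B$ of at most $\gamma n$ vertices there is a set of at most $C\theta^tn$ directed edges, outside which every $B$-run agrees with $\mu(t)$ at all times $s\ge t$.
\end{enumerate}
\end{theorem}

The constant $C$ depends only on $\theta$, the update rules, $Q_0$ and the limits in Assumption~\ref{ass}. Our second result is a converse.

\begin{theorem}\label{thm:sharp}
Let $\GG$ satisfy Assumption~\ref{ass} and suppose that $Q_t\to P$. Then $\rho=\max\{\lambda,\rho_0\}$. Moreover, for every $\theta\in(0,1]$ with $\theta<\rho_0$ there is $c>0$ with the following property. For every $s$ and every sufficiently large fixed $t$, \whp\ $\mu(s)$ and $\mu(t)$ differ on at least $c\theta^sn$ directed edges.
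\end{theorem}

Thus for a stable limit, \emph{WP converges exponentially fast if and only if $\rho<1$}. If the limit is stable and $\rho>1$, we may take $\theta=1$, and no bounded number of rounds approximates the later messages. The next result shows that in the usual applications it suffices to check stability. Here $X_\kappa(t)$ denotes the message at time $t$ on the root edge of the Galton--Watson tree of type $\kappa$.

\begin{proposition}\label{prop:criteria}
Suppose that $Q_t\to P$ and that $P$ is stable. Each of the following implies $\rho<1$.
\begin{enumerate}[label=(\alph*)]
\item The alphabets can be ordered so that $X_\kappa(t)\le X_\kappa(t+1)$ almost surely for all $\kappa,t$.
\item The alphabets have partial orders with least and greatest elements, for which the update rules are all order-preserving or all order-reversing.
\item The $\cZ_i$ have finite third moments, and each sequence $(X_\kappa(t))_{t\ge0}$ has a finite expected number of changes.
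\end{enumerate}
\end{proposition}

\subsection{Discussion and related work}

We first show that stability alone is not enough.

\begin{example}\label{ex:parity}
Let $\GG$ be the random $3$-regular graph, which satisfies the assumptions of~\cite{CLR}. Let $\Sigma=\{0,1\}$, let $\varphi$ be the sum modulo $2$, and let $Q_0$ be uniform. The probability of the letter $1$ evolves by $q\mapsto2q(1-q)$. This map has derivative zero at its fixed point $1/2$, so $Q_0$ is its own stable limit in the sense of~\cite{CLR}. However, $X(t)$ is the sum of the initial letters at depth $t$, so $X(t)$ and $X(t+1)$ are independent and uniform. Hence for every fixed $t$, \whp\ a proportion $1/2+o(1)$ of the messages change in round $t+1$. Here $\lambda=0$ and $\rho=2$.
\end{example}

The step of~\cite{CLR} that fails is in the proof of Proposition~6.3 there. It equates the probability that two coupled messages differ with the total variation distance of their laws, although opposite changes can cancel in the latter. Theorem~\ref{thm:main} and Proposition~\ref{prop:criteria} recover the conclusion of~\cite{CLR} for monotone processes, and for processes in which each message changes a bounded number of times. The only stable case that we leave undecided is $\rho=1$.

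The term $\omega$ in Theorem~\ref{thm:main} cannot be replaced by a constant. Run the process of Example~\ref{ex:parity} on $G(n,d/n)$ with $0<d<1$, so that $\rho=d$. An isolated cycle of any given length appears with probability bounded away from zero, and its initial letters rotate for ever.

The paper~\cite{CLR} extends earlier work on the binomial random graph~\cite{CCKLR}; see~\cite{parity,CLZ} for applications. Running times were previously studied for particular rules. For parallel peeling of random uniform hypergraphs away from the core threshold, Achlioptas and Molloy~\cite{AM} proved that $O(\log n)$ rounds suffice. Jiang, Mitzenmacher and Thaler~\cite{JMT} proved that $\Omega(\log n)$ rounds are needed above the threshold and $\Theta(\log\log n)$ below it. Theorem~\ref{thm:main} extends the logarithmic upper bound to arbitrary rules and gives an explicit constant. For example, for the $r$-core of $G(n,d/n)$ above the threshold, WP stops within $(1+o(1))\ln n/\ln(1/\rho)$ rounds. Here $\rho=d\,\Pr(\Po(dp)=r-2)$, and $p$ is the largest solution of $p=\Pr(\Po(dp)\ge r-1)$. For certain iterative decoders below their threshold, the limits in $n$ and $t$ were exchanged by Korada and Urbanke~\cite{KU}.

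Several ingredients of our proofs come from earlier work. The condition $\rho<1$ is the non-rigorous ``bug proliferation'' criterion of statistical physics~\cite{MMZ,WZ}, and the change matrix also appears in~\cite{CLR}. On the binary tree, Warren~\cite{Warren} showed that the analogue of $\rho_0$ governs endogeny in the sense of Aldous and Bandyopadhyay~\cite{AB}. Lemmas~\ref{lem:tree}(i) and~\ref{lem:lower} are versions of his result. The exploration in Section~\ref{sec:marking} adapts the marking process of~\cite{CLR}. The transfer of exponentially likely events from a planted model goes back to Achlioptas and Coja-Oghlan~\cite{ACO}, and Molloy~\cite{Molloy} used it to study freezing. A count of approximate WP fixed points similar to Lemma~\ref{lem:count} was made for XORSAT in~\cite{CKKR}. Set-valued messages are an instance of Huber's bounding chains~\cite{Huber}.

\subsection{Proof outline}

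If $\rho<1$, then after a large constant number of rounds the messages form an approximate fixed point with statistics close to $P$. The expected number of such approximate fixed points is at most $e^{\eps n}$. We may therefore prescribe one and generate the graph around it. With exponentially small failure probability, we then find a small set of edges to which all later changes are confined (Proposition~\ref{prop:contain}).

To obtain the rate, we trace a late change backwards along a path. The messages entering this path from the side depend on the whole graph, and we need them to behave like independent samples from $P$. We achieve this by letting the path, together with a small proportion of all vertices, declare their messages unknown. The messages arriving at these vertices are then exactly exchangeable. Proposition~\ref{prop:contain}, applied to set-valued messages, shows that their empirical distribution is close to $P$. A first moment count of paths finishes the proof.

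\subsection{Paper overview}

Section~\ref{sec:prereq} contains the definitions and assumptions. Section~\ref{sec:model} introduces a pairing model and states Proposition~\ref{prop:contain}. After some facts about the tree in Section~\ref{sec:prelim}, we prove this proposition in Section~\ref{sec:contain} and Theorem~\ref{thm:main} in Section~\ref{sec:rate}. Theorem~\ref{thm:sharp} and Proposition~\ref{prop:criteria} are proved in Section~\ref{sec:sharp}.

\section{Prerequisites}\label{sec:prereq}

For a vector or matrix, $\|\cdot\|$ denotes the sum of the absolute values of the entries. Inequalities between vectors or matrices are entrywise, and $\one_\sigma$ is the unit vector with index $\sigma$. An empty matrix has spectral radius zero.

\subsection{Distributional fixed points}\label{sec:fp}

A \emph{gate} of type $\kappa$ is a finite list of typed inputs together with a function which maps letters of these types to a letter of $\Sigma_\kappa$. To generate the \emph{random gate} of type $\kappa=(i,j)$, choose $\vz\in\NN_0^k$ with probability
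\[
\frac{(z_j+1)\,\Pr(\cZ_i=\vz+\one_j)}{\Erw\cZ_{ij}},
\]
take $z_h$ inputs of type $(h,i)$ for each $h$, and use the function $\varphi_\kappa$.\footnote{Definition~2.2 of~\cite{CLR} omits the size-biasing factor $z_j+1$. We read that paper with the factor included, as is needed to describe the local structure of $G(n,d/n)$. For regular graphs the two definitions agree.} The number of inputs has finite mean. This is the only property of the random gates used in this subsection.

\begin{definition}\label{def:matrices}
Feed independent letters with law $Q$ into the random gate of each type, and let $\phi(Q)$ be the law of the outputs. For an input $r$, let $A_r$ be the map from the letter at $r$ to the output, with the other letters held fixed. A \emph{change} is an ordered pair $e=(\sigma,\tau)$ of distinct letters of the same type, and $A_r(e)=(A_r(\sigma),A_r(\tau))$. Define
\[
J_Q[\sigma',\sigma]=\Erw\bigl|\{r:A_r(\sigma)=\sigma'\}\bigr|,\qquad
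T_Q[e',e]=\Erw\bigl|\{r:A_r(e)=e'\}\bigr|
\]
for letters $\sigma,\sigma'$ and changes $e,e'$. Here the gate has the type of $\sigma'$ or $e'$, and $r$ ranges over its inputs with the type of $\sigma$ or $e$.
\end{definition}

For a given gate, the output law is multilinear in the input laws. By dominated convergence, $\phi(Q)$, $J_Q$ and $T_Q$ are continuous in $Q$, and
\begin{equation}\label{eq:derivative}
\phi(Q')-\phi(Q)=\int_0^1J_{Q+s(Q'-Q)}(Q'-Q)\,ds.
\end{equation}
In particular, any limit of $Q_t$ is a fixed point of $\phi$. Let $\cW\subseteq\RR^\Sigma$ be the space of vectors with sum zero on each $\Sigma_\kappa$. Every $J_Q$ maps $\cW$ into itself.

\begin{definition}
For a fixed point $P$, put $J=J_P$ and $T=T_P$. Let $T_0$ be the submatrix of $T$ indexed by the changes with both letters in the support of $P$. Then $\lambda$, $\rho$ and $\rho_0$ are the spectral radii of $J|_{\cW}$, $T$ and $T_0$ respectively.
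\end{definition}

\begin{fact}\label{fact:contraction}
We have $\lambda<1$ if and only if $\phi$ is a contraction near $P$ with respect to some norm on $\cW$.
\end{fact}

\begin{proof}
If $\lambda<1$, choose a norm in which $J|_{\cW}$ has operator norm less than one, and use continuity and~\eqref{eq:derivative}. Conversely, a contraction constant bounds the operator norm of $J_Q|_{\cW}$ for all $Q$ of full support near $P$. By continuity it also does so for $Q=P$.
\end{proof}

Stability in~\cite{CLR} means contraction in the total variation norm, so it implies $\lambda<1$.

\subsection{Assumptions on the model}

Let $\mathbf d(v)\in\NN_0^k$ list the numbers of neighbours of $v$ in $V_1,\dots,V_k$, and let $d(v)$ be the degree of $v$.

\begin{assumption}\label{ass}
There are constants $\nu_i>0$ and random vectors $\cZ_i$ in $\NN_0^k$ with $\Erw\|\cZ_i\|^2<\infty$ such that the following hold.
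\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} For all $i$ and $\vz$, in probability,
\[
\frac1n\bigl|\{v\in V_i:\mathbf d(v)=\vz\}\bigr|\to\nu_i\Pr(\cZ_i=\vz),\qquad
\frac1n\sum_{v\in V_i}\bigl(1+d(v)^2\bigr)\to\nu_i\bigl(1+\Erw\|\cZ_i\|^2\bigr).
\]
\item\label{A2} There is a constant $C_0$ such that $\Pr(\GG=G)\le C_0\Pr(\GG=G')$ for all simple graphs $G,G'$ with the same classes and the same vectors $\mathbf d(v)$.
\item\label{A3} W.h.p.\ the type of every directed edge lies in $\cK$.
\end{enumerate}
\end{assumption}

\subsection{Comparing the assumptions}

Assumption~2.10 of~\cite{CLR} implies~\ref{A2}. It also implies~\ref{A1} along any subsequence on which the ratios $\Erw|V_i|/n$ converge. Indeed, it bounds the maximum degree by a parameter $\Delta_0\to\infty$ and the total variation error of the degree distribution by $o(\Delta_0^{-2})$, so the second moments converge.

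Condition~\ref{A3} matters only below the linear scale. If only~\ref{A1} and~\ref{A2} hold, then \whp\ there are $o(n)$ edges with types outside $\cK$. Deleting them leaves a graph which satisfies Assumption~\ref{ass}. On this graph the original process is a $B$-run, where $B$ consists of the ends of the deleted edges. So Theorem~\ref{thm:main}(iii) still gives $N_t\le(C+1)\theta^tn$ \whp\ for each fixed $t$, which contains the conclusion of~\cite{CLR}.

\section{An alternative model}\label{sec:model}

We work in a configuration model in which the update rules and initial letters are attached to the vertices. The extra generality will be used in Section~\ref{sec:rate}.

\subsection{The random construction}

A \emph{scheme} consists of a finite set $\cK$ of types with an involution $\kappa\mapsto\bar\kappa$, disjoint finite alphabets $\Sigma_\kappa$, and a finite measure $\pi$ on a countable set $\cA$ of \emph{profiles}. A profile $a$ has $d(a)$ numbered half-edges. It specifies for each half-edge $r$ a type $\kappa_r$, an initial letter in $\Sigma_{\kappa_r}$, and a function $\varphi_{a,r}:\prod_{s\ne r}\Sigma_{\bar\kappa_s}\to\Sigma_{\kappa_r}$. We require
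\[
\sum_a\pi(a)d(a)^2<\infty,\qquad m_\kappa:=\sum_a\pi(a)\bigl|\{r:\kappa_r=\kappa\}\bigr|>0,\qquad m_\kappa=m_{\bar\kappa}.
\]

For each $n$, let $V$ be a deterministic set of vertices, of which $n\pi_n(a)$ have profile $a$, where
\begin{equation}\label{eq:conv}
\sum_a\bigl(1+d(a)^2\bigr)\,|\pi_n(a)-\pi(a)|\to0.
\end{equation}
Let $H$ be the set of half-edges and $H_\kappa$ the set of those of type $\kappa$. A \emph{pairing} is an involution of $H$ without fixed points which maps each $H_\kappa$ onto $H_{\bar\kappa}$. We assume that pairings exist, and let $M$ be a uniformly random one.

A message vector $x=(x_h)_{h\in H}$ records the letter sent along each half-edge, so $h$ receives $x_{M(h)}$. Given a vector $y$ of received letters, let $F(y)$ be the vector of outputs of the functions $\varphi_{a,r}$. Put $\WP(x)=F(x\circ M)$ and $\mu(t+1)=\WP(\mu(t))$, where $\mu(0)$ is the vector of initial letters. We define $N_t$ and $B$-runs as before.

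The \emph{volume} $\vol(U)$ of a vertex set is its number of half-edges. By~\eqref{eq:conv} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:UI}
\vol(U)=O\bigl(\sqrt{|U|n}\bigr),\qquad
\lim_{\Delta\to\infty}\limsup_{n\to\infty}\frac1n\sum_{v:d(v)>\Delta}d(v)^2=0.
\end{equation}

The random gate of type $\kappa$ is now $\varphi_{a,r}$, where a pair $(a,r)$ with $\kappa_r=\kappa$ is chosen with probability $\pi(a)/m_\kappa$. The law of its initial letter defines $Q_0$, and Section~\ref{sec:fp} applies. Write $m_e$ for $m_\kappa$ when the change $e$ has type $\kappa$. Then
\begin{equation}\label{eq:T}
m_{e'}T[e',e]=\sum_a\pi(a)\sum_{r\ne s}\Pr\bigl(A^a_{r\to s}(e)=e'\bigr).
\end{equation}
Here $A^a_{r\to s}$ maps the letter received at $r$ to the letter sent at $s$, when the other received letters are independent with law $P$. Terms with the wrong types are zero.

The tree $\cT_\kappa$ starts with a root edge of type $\kappa$ at depth $0$. Each edge independently receives a random pair $(a,r)$ of its type, and has one child edge for each input of $\varphi_{a,r}$. Messages travel towards the root. The message $X_\kappa(t)$ on the root edge at time $t$ has law $Q_t$ on $\Sigma_\kappa$.

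\begin{fact}\label{fact:local}
Fix $t$. The empirical law of $(\mu_h(0),\dots,\mu_h(t))$ over $h\in H_\kappa$ converges in probability to the law of $(X_\kappa(0),\dots,X_\kappa(t))$. If $\pi(a)>0$, the empirical joint law of the letters received at time $t$ by the vertices of profile $a$ converges in probability to that of independent letters with law $Q_t$.
\end{fact}

\begin{proof}
Explore to depth $t+1$ from two independently chosen half-edges or vertices. By~\eqref{eq:conv}, in any bounded number of steps the profiles and positions of the partners converge in total variation to those in the tree, and \whp\ no vertex is met twice. The truncated trees are almost surely finite. So the first and second moments of each empirical frequency converge to the claimed limit and its square.
\end{proof}

\subsection{Returning to simple graphs}

The setting of Assumption~\ref{ass} defines a scheme with $\overline{(i,j)}=(j,i)$. A profile records a class $i$, a vector $\vz$ and the initial letters $\sigma_1,\dots,\sigma_{\|\vz\|}$, with the half-edges listed in order of type. Its mass is $\nu_i\Pr(\cZ_i=\vz)\prod_rQ_0(\sigma_r)$. The random gates are those of Section~\ref{sec:fp}.

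\begin{lemma}\label{lem:transfer}
If a property of the graph and its initial messages holds \whp\ in the pairing model of this scheme for every sequence satisfying~\eqref{eq:conv}, then it holds \whp\ for $\GG$.
\end{lemma}

\begin{proof}
Take the vectors $\mathbf d(v)$ of $\GG$ and give the half-edges independent initial letters. By~\ref{A1}, \ref{A3}, the law of large numbers and Scheff\'e's lemma, there is a sequence $\eps_n\to0$ which \whp\ bounds the sum in~\eqref{eq:conv}. The failure probability in the pairing model tends to zero uniformly over all such outcomes, as we see by choosing a nearly worst one for each $n$.

The pairing consists of independent ordinary and bipartite configuration models, one for each $\{\kappa,\bar\kappa\}$. Such a model is simple with probability bounded away from zero if it has $\Theta(n)$ edges and its squared degrees sum to $O(n)$; see \cite[Theorems~1.1 and~6.1]{Janson} and~\cite{BS}. So the failure probability remains $o(1)$ when we condition on simplicity. Given the vectors $\mathbf d(v)$, this conditioning produces a uniformly random simple graph with independent initial messages. By~\ref{A2}, passing to $\GG$ costs a factor of at most $C_0$.
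\end{proof}

From now on we work in the pairing model of an arbitrary scheme with $Q_t\to P$.

\subsection{Containment}

The first main step is a qualitative form of Theorem~\ref{thm:main}(iii).

\begin{proposition}\label{prop:contain}
Suppose that $\rho<1$. For every $\delta>0$ and every sufficiently large $t_0$ there is $\gamma>0$ such that \whp\ the following holds. For every $B\subseteq V$ with $|B|\le\gamma n$ there is a set of at most $\delta n$ half-edges, outside which every $B$-run agrees with $\mu(t_0)$ at all times $t\ge t_0$.
\end{proposition}

The constants will depend on the scheme, but not on the sequence $\pi_n$.

\section{Preliminary results}\label{sec:prelim}

Place independent letters with law $P$ on the edges at depth $\ell$ of $\cT_\kappa$. For such an edge $u$, let $A_u$ be the map from the letter at $u$ to the output at the root, with the other letters held fixed. Since $P$ is a fixed point, the letters which enter the path from $u$ to the root from the side are independent with law $P$. Also, letters which have become equal remain equal along the path. Induction on $\ell$ therefore gives
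\begin{equation}\label{eq:powers}
J^\ell[\sigma',\sigma]=\Erw\bigl|\{u:A_u(\sigma)=\sigma'\}\bigr|,\qquad
T^\ell[e',e]=\Erw\bigl|\{u:A_u(e)=e'\}\bigr|.
\end{equation}
Let $I_\ell$ be the expected number of edges $u$ at depth $\ell$ for which $A_u$ is not constant, summed over the root types. Then
\begin{equation}\label{eq:influence}
\max_{e,e'}T^\ell[e',e]\le I_\ell\le\|T^\ell\|.
\end{equation}

\begin{lemma}\label{lem:radii}
For any fixed point $P$ we have $\rho=\max\{\lambda,\rho_0\}$.
\end{lemma}

\begin{proof}
The linear map $\Gamma:\one_{(\sigma,\tau)}\mapsto\one_\tau-\one_\sigma$ has image $\cW$ and satisfies $\Gamma T=J\Gamma$. Hence $\lambda\le\rho$.

Since $\phi(P)=P$, each $A_r$ almost surely maps the support of $P$ into itself. So $T$ is block triangular, with diagonal blocks $T_0$ and $T_1$, where $T_1$ is indexed by the changes with a letter outside the support. It remains to show that $T_1$ has spectral radius at most $\lambda$.

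Put $f_\ell(\sigma)=\sum_{\sigma':P(\sigma')=0}J^\ell[\sigma',\sigma]$. By~\eqref{eq:powers}, the entries in column $(\sigma,\tau)$ of $T_1^\ell$ are at most $f_\ell(\sigma)+f_\ell(\tau)$. If $\sigma_0$ lies in the support and has the type of $\sigma$, then $f_\ell(\sigma_0)=0$. Hence $f_\ell(\sigma)\le\|J^\ell(\one_\sigma-\one_{\sigma_0})\|\le(\lambda+o(1))^\ell$.
\end{proof}

Let $\Xi_{\kappa,\ell}$ and $\Xi'_{\kappa,\ell}$ be the outputs at the root of the same tree $\cT_\kappa$ for two independent samples from $P$ at depth $\ell$. Put
\[
b_\ell=\sum_\kappa\Pr(\Xi_{\kappa,\ell}\ne\Xi'_{\kappa,\ell}),\qquad
c_t=\sum_\kappa\Pr\bigl(X_\kappa(t)\ne X_\kappa(t+1)\bigr).
\]
Let $\cF_\ell$ be generated by the pairs $(a,r)$ at depths less than $\ell$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[label=(\roman*)]
\item If $\rho<1$, then $b_\ell\to0$ and $c_t\to0$.
\item For any value of $\rho$ and every $s$, we have $\liminf_{t\to\infty}\sum_\kappa\Pr(X_\kappa(t)\ne X_\kappa(s))\ge b_{s+1}/2$.
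\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cF_\ell$, the messages at depth $\ell$ at time $t-\ell$ are independent with law $Q_{t-\ell}$. Since $Q_{t-\ell}\to P$, the conditional law of $X_\kappa(t)$ given $\cF_\ell$ converges almost surely to that of $\Xi_{\kappa,\ell}$.

(i) Turn the first sample at depth $\ell$ into the second, one letter at a time. At each step the other letters are independent with law $P$, and the output can change only if the corresponding map $A_u$ is not constant. Thus $b_\ell\le I_\ell\to0$. By the first paragraph, $\sum_\kappa\Pr(X_\kappa(t)\ne\Xi'_{\kappa,\ell})\to b_\ell$ as $t\to\infty$. Hence $\limsup_tc_t\le2b_\ell$ for every $\ell$.

(ii) Take $\ell=s+1$, so that $X_\kappa(s)$ is $\cF_\ell$-measurable. Then $\Pr(X_\kappa(t)\ne X_\kappa(s))$ tends to $\Pr(\Xi_{\kappa,\ell}\ne X_\kappa(s))$, which is at least $\frac12\Pr(\Xi_{\kappa,\ell}\ne\Xi'_{\kappa,\ell})$.
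\end{proof}

\section{Containment: Proof of Proposition~\ref{prop:contain}}\label{sec:contain}

Throughout this section we assume that $\rho<1$.

\subsection{Approximate fixed points}

A \emph{colouring} $(x,y)$ gives each $h\in H_\kappa$ a \emph{colour} $(x_h,y_h)\in\Sigma_\kappa\times\Sigma_{\bar\kappa}$, which we think of as a sent and a received letter. It is \emph{compatible} with $M$ if $y=x\circ M$. Equivalently, $M$ joins half-edges of colour $(\sigma,\beta)$ to half-edges of the \emph{dual} colour $(\beta,\sigma)$. The \emph{view} of a vertex is the pair $(a,\vy)$ formed by its profile and its received letters. Put $\pi^*(a,\vy)=\pi(a)\prod_rP(y_r)$.

\begin{definition}
A colouring is \emph{$\xi$-typical} if the following hold.
\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} The numbers $n(a,\vy)$ of vertices with each view satisfy $\sum_{a,\vy}d(a)\,|n(a,\vy)-n\pi^*(a,\vy)|\le\xi n$.
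\item\label{T2} The vertices having a half-edge $h$ with $x_h\ne F(y)_h$ have total volume at most $\xi n$.
\end{enumerate}
\end{definition}

Recall that $\phi(P)=P$ and that $F(y)_h$ does not depend on $y_h$. So in a $\xi$-typical colouring, the number $n_{\sigma\beta}$ of half-edges of type $\kappa$ with colour $(\sigma,\beta)$ satisfies
\begin{equation}\label{eq:colours}
|n_{\sigma\beta}-nm_\kappa P(\sigma)P(\beta)|\le2\xi n.
\end{equation}
Call this colour \emph{regular} if $P(\sigma)P(\beta)>0$. Call a vertex \emph{faulty} if it is counted in~\ref{T2} or its view has $\pi^*$-measure zero. The faulty vertices have volume at most $2\xi n$, and all half-edges at other vertices have regular colours.

\begin{lemma}\label{lem:typical}
For every $\xi>0$ and every sufficiently large $t_0$, \whp\ $(\mu(t_0),\mu(t_0)\circ M)$ is $\xi$-typical.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:local} and~\eqref{eq:conv}, \whp\ the sum in~\ref{T1} is at most $n\|Q_{t_0}-P\|\sum_a\pi(a)d(a)^2+o(n)$. The number of vertices in~\ref{T2} is \whp\ $O(c_{t_0}n)+o(n)$. Now apply Lemma~\ref{lem:tree}(i) and~\eqref{eq:UI}.
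\end{proof}

\begin{lemma}\label{lem:count}
For every $\eps>0$ there is $\xi>0$ such that, for large $n$, the expected number of $\xi$-typical colourings compatible with $M$ is at most $\exp(\eps n)$.
\end{lemma}

\begin{proof}
Let $\mathrm{Ent}_\kappa$ be the entropy of $P$ on $\Sigma_\kappa$, and let $\mathrm{Ent}=\sum_\kappa m_\kappa\mathrm{Ent}_\kappa=\sum_\kappa m_\kappa\mathrm{Ent}_{\bar\kappa}$. Let $\xi$ be small. By~\eqref{eq:colours}, there are at most $\exp(n\,\mathrm{Ent}+\eps n/3)$ choices for $y$. By~\ref{T2}, there are then at most $\exp(\eps n/3)$ choices for $x$.

If a colouring has a compatible pairing, then by Stirling's formula the number of these is
\[
\exp\Bigl(\frac12\sum_{\sigma,\beta}n_{\sigma\beta}(\ln n_{\sigma\beta}-1)+O(\ln n)\Bigr).
\]
The total number of pairings is given by the same expression with types in place of colours. By~\eqref{eq:colours}, the logarithm of the ratio is
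\[
\frac12\sum_\kappa\sum_{\sigma\in\Sigma_\kappa,\,\beta\in\Sigma_{\bar\kappa}}n_{\sigma\beta}\ln\frac{n_{\sigma\beta}}{|H_\kappa|}+O(\ln n)
\le-\frac n2\sum_\kappa m_\kappa(\mathrm{Ent}_\kappa+\mathrm{Ent}_{\bar\kappa})+\frac{\eps n}3=-n\,\mathrm{Ent}+\frac{\eps n}3.
\]
Multiplying the three bounds proves the lemma.
\end{proof}

\subsection{The idealised cluster}

We follow the effect of allowing a half-edge $h$ to send any letter from a set $S_h\ni x_h$. Suppose that its partner is half-edge $r$ of a non-faulty vertex with view $(a,\vy)$. We give the half-edges of this vertex the sets
\begin{equation}\label{eq:sets}
S_r=\{x_r\},\qquad S_s=\{\varphi_{a,s}(\vy^{r\leftarrow\tau}):\tau\in S_h\}\quad(s\ne r),
\end{equation}
where $\vy^{r\leftarrow\tau}$ is $\vy$ with $y_r$ replaced by $\tau$. Since $y_r=x_h$, we have $x_s\in S_s$. A half-edge is \emph{active} if its set has at least two elements.

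For a regular colour $(\sigma,\beta)$ of type $\kappa$, define a probability distribution by
\[
\Lambda_{\sigma\beta}(a,\vy,r)=\frac{\pi^*(a,\vy)\,\one\{y_r=\sigma,\ \varphi_{a,r}(\vy)=\beta\}}{m_\kappa P(\sigma)P(\beta)}.
\]
The \emph{idealised cluster} starts with a root half-edge of colour $(\sigma,\beta)$ and set $\Sigma_\kappa$. Attach to it a new vertex drawn from $\Lambda_{\sigma\beta}$, give each half-edge $s$ of this vertex the colour $(\varphi_{a,s}(\vy),y_s)$, and apply~\eqref{eq:sets}. Continue independently in the same way from every new active half-edge, using its own colour and set. All colours that occur are regular. Let $W$ be the total volume of the vertices created.

\begin{lemma}\label{lem:ideal}
For every regular root colour we have $\Erw W<\infty$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and draw $\beta$ from $P$. It suffices to treat this mixture, since each regular value of $\beta$ has positive probability. Fix $\tau\ne\sigma$, and pass the change $e=(\sigma,\tau)$ through the cluster by the maps in~\eqref{eq:sets}.

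After averaging over $\beta$, the first pair $(a,r)$ has law $\pi(a)/m_\kappa$, and the letters $y_s$ with $s\ne r$ are independent with law $P$. The change sent along $s$ does not depend on $y_s$. By~\eqref{eq:T}, the expected number of half-edges at this vertex which send the change $e'$ and receive the letter $\beta'$ is therefore $P(\beta')m_{e'}T[e',e]/m_e$. The factor $P(\beta')$ allows us to average again in the next generation. By induction, the corresponding number in generation $\ell$ is $P(\beta')m_{e'}T^\ell[e',e]/m_e$.

Every active half-edge sends a change for some $\tau$. Since $\rho<1$, the expected number of active half-edges is finite. Finally, $d(a)$ has finite mean under each $\Lambda_{\sigma\beta}$, because $\sum_a\pi(a)d(a)^2<\infty$.
\end{proof}

Fix an integer $D\ge1$ such that $\Erw[W\one\{W>D\}]\le1/8$ for all regular root colours.

\subsection{The exploration}\label{sec:marking}

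Let $(x,y)$ be compatible with $M$. An \emph{enclosure} of $K_0\subseteq V$ is a family of sets $S_h\ni x_h$ such that $S_h$ is the full alphabet of its type whenever $h$ is at $K_0$, and $\WP$ maps $\prod_hS_h$ into itself. Its \emph{size} is the number of $h$ with $|S_h|>1$.

\begin{lemma}\label{lem:planted}
For every sufficiently small $\eta>0$ and every $\Delta$ there is $c>0$ such that the following holds for large $n$. Let $(x,y)$ be an $\eta$-typical colouring which has a compatible pairing. Let $K_0$ have volume at most $\eta n$, and suppose that it contains all faulty vertices and all vertices of degree greater than $\Delta$. Conditioned on $M$ being compatible with $(x,y)$, with probability at least $1-\exp(-cn)$ there is an enclosure of $K_0$ of size at most $4(D+1)\eta n$.
\end{lemma}

\begin{proof}
Under the conditioning we may reveal partners one at a time. Each is uniform among the other unrevealed half-edges of the dual colour.

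\emph{The process.} We maintain a vertex set $K$, initially $K_0$, and a collection of disjoint \emph{finished clusters} outside $K$. A vertex is \emph{touched} if it lies in $K$, in a finished cluster, or in the cluster currently being built. As long as $\vol(K)\le4\eta n$ and $K$ has an unrevealed half-edge of regular colour, we begin a new \emph{phase}. We give such a half-edge its full alphabet and place it in a queue. We then repeatedly remove a half-edge from the queue and reveal its partner.
\begin{itemize}
\item If the partner is at a touched vertex, move the current cluster into $K$. If this vertex lies in a finished cluster, move that cluster into $K$ too. The phase ends.
\item Otherwise add the vertex to the current cluster. If the cluster now has volume greater than $D$, move it into $K$ and end the phase. If not, apply~\eqref{eq:sets} and add the new active half-edges to the queue.
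\end{itemize}
If the queue empties before the phase has ended in one of these ways, the cluster is finished.

Each phase reveals at most $D+1$ partners. Different phases start from different half-edges of $K$, so there are at most $4\eta n$ phases. Hence the touched vertices have volume at most $4(D+1)\eta n+D$ whenever a partner is about to be revealed.

\emph{The growth of $K$.} Let $Z$ be the increase of $\vol(K)$ in one phase, so that $0\le Z\le2D+\Delta$. We claim that its expectation, conditioned on the past, is at most $1/2$.

By~\eqref{eq:colours} there is $p_0>0$, depending only on the scheme, such that for small $\eta$ each partner is chosen from at least $p_0n$ half-edges. Using~\eqref{eq:UI}, choose $D'\ge D$ independently of $\eta$ and $\Delta$ such that, for large $n$,
\[
\frac{2(D+1)}{p_0n}\sum_{v:d(v)>D'}d(v)^2\le\frac18.
\]
If the phase adds a vertex $v$ of degree greater than $D'$, then $Z\le2d(v)$. So such phases contribute at most $1/8$ to the expectation. In all other phases $Z\le2D'$.

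Consider a queued half-edge of colour $(\sigma,\beta)$. By~\ref{T1}, \ref{T2} and the bound on the touched volume, we can couple its partner with a sample from $\Lambda_{\sigma\beta}$ so that, with probability $1-O(\eta)$, the partner is at an untouched vertex and has the sampled view and position. The implicit constant does not depend on $\Delta$. For small $\eta$, the whole phase therefore follows an idealised cluster with probability at least $1-1/(16D')$. When it does, $Z\le W\one\{W>D\}$. The conditional expectation of $Z$ is thus at most $3/8$, which proves the claim.

By the Azuma--Hoeffding inequality, the total increase of $\vol(K)$ is at most $3\eta n$ with probability at least $1-\exp(-cn)$, where $c=\eta/(8(2D+\Delta)^2)$. In this case the process stops with $\vol(K)\le4\eta n$, and all half-edges of regular colour at $K$ have been revealed.

\emph{The enclosure.} Give the half-edges at $K$ their full alphabets. Keep the sets~\eqref{eq:sets} in the remaining finished clusters, and put $S_h=\{x_h\}$ elsewhere. This family has size at most $4(D+1)\eta n$.

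Every revealed edge either has both ends in $K$, or is the edge through which a vertex of a remaining finished cluster was discovered. Every edge with irregular colours has both ends in $K_0$. All other edges carry singletons in both directions. So a vertex outside $K$ receives $\{y_g\}$ at each of its half-edges $g$, except possibly the one through which it was discovered. Such a vertex is not faulty, so by~\eqref{eq:sets} its outputs lie in the prescribed sets. At $K$ there is nothing to check.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Proposition~\ref{prop:contain}]
We choose constants in the following order. Take $\eta$ as in Lemma~\ref{lem:planted} with $4(D+1)\eta\le\delta$. Take $\Delta$ so that the vertices of degree greater than $\Delta$ have volume at most $\eta n/3$, and let $c$ be given by that lemma. Take $\gamma_1>0$ so that there are at most $\exp(cn/3)$ vertex sets of size at most $\gamma_1n$, each of volume at most $\eta n/3$. Finally, take $\xi\le\eta/6$ as in Lemma~\ref{lem:count} with $\eps=c/3$.

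For a $\xi$-typical colouring and a set $B'$ of at most $\gamma_1n$ vertices, let $K_0$ consist of $B'$, the faulty vertices and the vertices of degree greater than $\Delta$. Consider the event that, for some such colouring compatible with $M$ and some $B'$, the set $K_0$ has no enclosure of size at most $\delta n$. By Lemmas~\ref{lem:count} and~\ref{lem:planted}, its probability is at most $\exp(cn/3+cn/3-cn)=o(1)$. By Lemma~\ref{lem:typical}, for large $t_0$ these enclosures therefore exist \whp\ for $x=\mu(t_0)$ and all $B'$.

Iterating the first bound in~\eqref{eq:UI}, choose $\gamma>0$ so that whenever $|B|\le\gamma n$, the set $B'$ of vertices within distance $t_0$ of $B$ has size at most $\gamma_1n$. At time $t_0$, any $B$-run agrees with $\mu(t_0)$ outside $B'$, so it lies in the corresponding product $\prod_hS_h$. It stays there, because the product is invariant under $\WP$ and places no restriction on the half-edges at $B$.
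\end{proof}

\section{Exponential decay: Proof of Theorem~\ref{thm:main}}\label{sec:rate}

Fix $\rho<\theta_1<\theta<1$ and put $L=\lfloor\ln^2n\rfloor$.

\subsection{Set-valued messages}

Let $U_0\subseteq V$ be a set of \emph{flagged} vertices, to be chosen below. For $U\subseteq V$ we define a process $\hat\mu^U(t)$ whose messages are non-empty sets of letters. The vertices of $U_0\cup U$ send their full alphabets at all times. Every other vertex starts by sending its initial letters as singletons. After that it sends along each half-edge the set of all outputs obtainable by choosing one letter from each of the other received sets. By induction,
\begin{equation}\label{eq:sandwich}
\mu_h(t)\in\hat\mu^U_h(t)\qquad\text{for all }h,\ t\text{ and }U.
\end{equation}

Let $H^U$ be the set of half-edges at $U_0\cup U$. Given a time $t_1$, define for $g\in H^U$
\[
z^U_g=\begin{cases}\sigma&\text{if }\hat\mu^U_{M(g)}(t)=\{\sigma\}\text{ for all }t\ge t_1,\\ *&\text{if there is no such letter }\sigma.\end{cases}
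\]
Put $P(*)=0$. We call $M$ \emph{$(U,\eps)$-balanced} if, for each type $\kappa$ and each $\sigma\in\Sigma_{\bar\kappa}\cup\{*\}$, at most a proportion $P(\sigma)+\eps$ of the half-edges $g\in H^U\cap H_\kappa$ have $z^U_g=\sigma$.

\begin{lemma}\label{lem:balanced}
For every $\eps>0$ there are a constant $t_1$ and deterministic sets $U_0$, with $\Theta(n)$ half-edges of each type, such that \whp\ $M$ is $(U,\eps)$-balanced for all $U$ with $|U|\le L$.
\end{lemma}

\begin{proof}
The set-valued process without flags is a scheme. Let $\hat\phi$ and $\hat T_Q$ be its distributional map and change matrices. Identifying letters with singletons, we see that $P$ is a fixed point of $\hat\phi$. When all other inputs are singletons, a set $S$ at an edge $u$ of the tree produces the set $A_u(S)$ at the root. So the entries of $\hat T_P^\ell$ are at most $I_\ell$, and by~\eqref{eq:influence} the spectral radius of $\hat T_P$ is at most $\rho$.

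By Lemma~\ref{lem:radii}, Fact~\ref{fact:contraction} and continuity, there is a closed ball $\cB$ of message distributions around $P$, in a suitable norm, on which $\hat\phi$ is a contraction. We take it so small that $\|Q-P\|\le\eps/4$ and $\hat T_Q$ has spectral radius less than one for all $Q\in\cB$.

Now split each profile $a$ into a flagged copy of mass $\eta\pi(a)$ and an unflagged copy of mass $(1-\eta)\pi(a)$. Let $Q_{\rm full}$ be concentrated on the full alphabets. The new scheme has distributional map and initial distribution
\[
\hat\phi_\eta=(1-\eta)\hat\phi+\eta Q_{\rm full},\qquad\hat Q_0=(1-\eta)Q_0+\eta Q_{\rm full},
\]
and its change matrices are $(1-\eta)\hat T_Q$. For small $\eta>0$, the map $\hat\phi_\eta$ is a contraction of $\cB$ into itself. Moreover, $Q_t$ lies in the interior of $\cB$ for some $t$, so $\hat Q_t=\hat\phi_\eta^t(\hat Q_0)$ lies in $\cB$ if $\eta$ is small enough. Fix such an $\eta$. Then $\hat Q_t$ converges to a point of $\cB$, and Proposition~\ref{prop:contain} applies to the new scheme.

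Choose $U_0$ so that~\eqref{eq:conv} holds for this scheme, for instance by flagging $\lfloor\eta n\pi_n(a)\rfloor$ vertices of each profile $a$. Apply Proposition~\ref{prop:contain} with $\delta=\eps\eta\min_\kappa m_\kappa/4$ and a large time $t_1$ for which $\hat Q_{t_1}\in\cB$. By Fact~\ref{fact:local}, the sets received by the flagged vertices in $\hat\mu^\emptyset(t_1)$ \whp\ have empirical law $\hat Q_{t_1}+o(1)$. Each $\hat\mu^U$ is a $U$-run. So \whp, for all $U$ with $|U|\le L$, it agrees with $\hat\mu^\emptyset(t_1)$ at all times $t\ge t_1$ outside a set of at most $\delta n$ half-edges. Since $\vol(U)=o(n)$ and $U_0$ has $(\eta m_\kappa+o(1))n$ half-edges of type $\kappa$, the lemma follows.
\end{proof}

\subsection{Open passages}

A \emph{passage} $p=(g,h,e,e')$ consists of distinct half-edges $g,h$ at one vertex $v$, a change $e$ of the type received at $g$, and a change $e'$ of the type sent at $h$. The other half-edges at $v$ are its \emph{sides}.

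Choose $\zeta>0$ so that the matrix $T_+$, obtained by adding $\zeta$ to every entry of $T$, has spectral radius less than $\theta_1$. Given a finite set $\cA_0\subseteq\cA$ and a number $\zeta'>0$, call a vertex \emph{common} if its profile lies in $\cA_0$. Define
\[
w(p)=\begin{cases}\Pr\bigl(A^a_{g\to h}(e)=e'\bigr)+\zeta'&\text{if $v$ is common and has profile }a,\\ 1&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:conv} and~\eqref{eq:T}, we can fix $\cA_0$ and $\zeta'$ so that, for large $n$ and all $e,e'$,
\begin{equation}\label{eq:weights}
\sum_{g,h}w(g,h,e,e')\le nm_{e'}T_+[e',e].
\end{equation}

For $U\ni v$, call the passage \emph{$U$-open} if one of the following holds:
\begin{itemize}
\item $v$ is not common;
\item $z^U_s=*$ for some side $s$;
\item with the letters $z^U_s$ on the sides, the map from the input at $g$ to the output at $h$ sends $e$ to $e'$.
\end{itemize}
Common vertices have bounded degree, so we can fix $\eps>0$ with the following property. If the side values are revealed in turn, and each takes any value $\sigma$ (including $*$) with conditional probability at most $P(\sigma)+2\eps$, then $p$ is open with probability at most $w(p)$. Take $t_1$ and $U_0$ from Lemma~\ref{lem:balanced} for this $\eps$, and let $\cE$ be the high probability event in that lemma.

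\begin{lemma}\label{lem:exchange}
Let $|U|\le L$, and let $R$ be a set of at most $L$ disjoint pairs of half-edges at $U$. Let $p_1,\dots,p_j$ be passages at distinct vertices of $U$, none of whose sides occurs in $R$. Then, for large $n$,
\[
\Pr\bigl(\cE,\ R\subseteq M,\ p_1,\dots,p_j\text{ are $U$-open}\bigr)\le\Pr(R\subseteq M)\prod_{i=1}^jw(p_i).
\]
\end{lemma}

\begin{proof}
Consider the group of type-preserving permutations $\psi$ of $H$ which fix every half-edge outside $H^U$ and every half-edge occurring in $R$. The map $M\mapsto\psi M\psi^{-1}$ preserves the law of $M$ conditioned on $R\subseteq M$.

The vertices of $U_0\cup U$ ignore their inputs, and their half-edges of a given type all send the same set. By induction on $t$, the process $\hat\mu^U$ is therefore the same for $M$ and $\psi M\psi^{-1}$. It follows that
\[
z^U_{\psi(g)}(\psi M\psi^{-1})=z^U_g(M).
\]
In particular, being $(U,\eps)$-balanced is a property of the orbit of $M$, and it is implied by $\cE$.

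Condition on a balanced orbit. The values $z^U$ on the sides are then drawn uniformly without replacement from one pool of size $\Theta(n)$ for each type. Only $O(L)$ half-edges occur in $R$ or are sides at the common vertices among those of $p_1,\dots,p_j$. So each such side takes the value $\sigma$ with conditional probability at most $P(\sigma)+2\eps$. The lemma follows from the choice of $\eps$.
\end{proof}

We shall also use that $\Pr(R\subseteq M)$ is at most a product of factors $(1+o(1))/(nm_\kappa)$, one for each pair with types $\kappa,\bar\kappa$. The $o(1)$ is uniform for $|R|\le L$.

\subsection{Tracing a change}

A \emph{chain} of length $\ell$ is a sequence of passages $p_i=(g_i,h_i,e_{i-1},e_i)$ at distinct vertices $v_1,\dots,v_\ell$, with $M(h_i)=g_{i+1}$ for $i<\ell$. It \emph{ends} at $h_\ell$. It is \emph{open} if each $p_i$ is $U$-open for every $U\ni v_i$. It is \emph{returning} if $M(g_1)$ lies at one of its vertices, which we call the \emph{junction}.

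Let $Y_\ell$ be the number of open chains of length $\ell$. Let $Y^\circ$ be the number of half-edges at which an open returning chain of length at most $L$ ends.

\begin{lemma}\label{lem:trace}
For $1\le\ell\le L$ we have $N_{t_1+\ell}\le Y_\ell+Y^\circ$.
\end{lemma}

\begin{proof}
Suppose that $e'=(\mu_h(s),\mu_h(s+1))$ is a change, where $s>t_1$. Then some other half-edge $g$ at the same vertex receives a change $e=(\mu_{M(g)}(s-1),\mu_{M(g)}(s))$. The passage $(g,h,e,e')$ is $U$-open for every $U$ containing its vertex. Indeed, if no side has the value $*$, then by~\eqref{eq:sandwich} the sides receive the letters $z^U$ at both times $s-1$ and $s$.

If $s\ge t_1+\ell$, we can repeat this step from $M(g)$ until we have $\ell$ passages or are about to revisit a vertex. So $h$ is the end of an open chain of length $\ell$, or of a shorter open returning chain.
\end{proof}

\begin{lemma}\label{lem:chains}
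There is a constant $C_1$ such that $\Erw[Y_\ell\one_{\cE}]\le C_1\theta_1^\ell n$ for all large $n$ and all $1\le\ell\le L$. Moreover, for any $\omega\to\infty$, \whp\ $Y^\circ\le\omega$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange} to each potential chain, with $U$ its vertex set and $R$ its edge set. By~\eqref{eq:weights},
\[
\Erw[Y_\ell\one_{\cE}]\le\sum_{e_0,\dots,e_\ell}\ \prod_{i=1}^\ell nm_{e_i}T_+[e_i,e_{i-1}]\ \prod_{i=1}^{\ell-1}\frac{1+o(1)}{nm_{e_i}}
=O(n)\,(1+o(1))^\ell\,\|T_+^\ell\|=O(\theta_1^\ell n).
\]

For the second statement, choose $\Delta=\Delta(n)\to\infty$ with $\Delta^3=o(\omega)$. Consider returning chains of length $j$ with junction $v_i$. When applying Lemma~\ref{lem:exchange}, we add the pair $\{g_1,M(g_1)\}$ to $R$ and omit the passage at the junction. No side of a remaining passage then occurs in $R$.

Suppose first that $d(v_i)\le\Delta$. There are $O(\Delta^3n)$ choices for the half-edges $g_i$, $h_i$ and $M(g_1)$ at the junction. There are $j$ prescribed edges, and the other $j-1$ passages form two consecutive stretches. So on $\cE$ the expected number of these chains is at most
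\[
O(\Delta^3)\,(1+o(1))^j\,\|T_+^{i-1}\|\,\|T_+^{j-i}\|=O(\Delta^3\theta_1^j).
\]
The sum over $i\le j\le L$ is $O(\Delta^3)=o(\omega)$.

If $d(v_i)>\Delta$, keep only the cycle through $v_1,\dots,v_i$. It has $i$ edges and $i-1$ open passages, and it uses two half-edges at the junction. On $\cE$ the expected number of such cycles is
\[
\sum_{i\le L}O(\theta_1^i)\cdot\frac1n\sum_{v:d(v)>\Delta}d(v)^2=o(1)
\]
by~\eqref{eq:UI}. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:transfer}, it suffices to prove the theorem in the pairing model, with constants which do not depend on the sequence $\pi_n$.

(i) Put
\[
\alpha_t=\sum_\kappa m_\kappa\Pr\bigl(X_\kappa\text{ is not constant on }[t,\infty)\bigr).
\]
We first show that $N_t/n\to\alpha_t$ in probability for fixed $t$. Let $N_{t,s}$ count the messages which are not constant on $[t,s]$, so that $N_{t,s}\le N_t\le N_{t,s}+N_s$. By Fact~\ref{fact:local}, $N_{t,s}/n$ converges in probability to a number which tends to $\alpha_t$ as $s\to\infty$. By Proposition~\ref{prop:contain} with $B=\emptyset$, for any $\delta>0$ and large $s$ we have $N_s\le\delta n$ \whp\ This proves the convergence.

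Lemmas~\ref{lem:trace} and~\ref{lem:chains} now give $\alpha_{t_1+\ell}\le C_1\theta_1^\ell$ for all $\ell\ge1$. Hence $C=1+\sup_t\alpha_t\theta^{-t}$ is finite, and it depends only on the scheme and $\theta$.

Fix $s\ge t_1$. W.h.p.\ $N_t\le C\theta^tn$ for all $t\le s$. By Lemma~\ref{lem:chains} and Markov's inequality, the probability that $Y_\ell>C\theta^{t_1+\ell}n$ for some $\ell$ with $s-t_1<\ell\le L$ is $O((\theta_1/\theta)^s)+o(1)$. Also, \whp\ $Y_L=0$ and $Y^\circ\le\omega$. Since $N_t$ is non-increasing, Lemma~\ref{lem:trace} shows that (i) fails with probability $O((\theta_1/\theta)^s)+o(1)$. Now let $s\to\infty$.

(ii) Apply (i) with $\theta_1$ in place of $\theta$ and with $\omega'=\min\{\omega/2,\ln\ln\ln n\}$. W.h.p.\ only $O(1)+\omega'\le\omega$ messages vary after time $\lceil\ln n/\ln(1/\theta_1)\rceil$. Within a further $|\Sigma|^{O(1)+\omega'}=o(\ln n)$ rounds some message vector must repeat, and the process is periodic from then on.

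(iii) Apply Proposition~\ref{prop:contain} with $\delta=\theta^t$ and some $t_0\ge t$. By~\eqref{eq:UI}, we may decrease $\gamma$ so that the vertices within distance $t_0$ of $B$ have volume at most $\theta^tn$. Exclude their half-edges, the exceptional half-edges of the proposition, and the half-edges counted by $N_t$. On every other half-edge, a $B$-run agrees with $\mu$ up to time $t_0$ and with $\mu(t_0)$ afterwards. It therefore agrees with $\mu(t)$ from time $t$ onwards. W.h.p.\ we have excluded at most $(C+2)\theta^tn$ half-edges, so it remains only to increase $C$. \qed

\section{Sharpness: Proofs of Theorem~\ref{thm:sharp} and Proposition~\ref{prop:criteria}}\label{sec:sharp}

In this section we do not assume that $\rho<1$.

\subsection{Pairs of messages}

The entries of $T_Q$ are power series in the numbers $Q(\sigma)$ with non-negative coefficients: each assignment of letters to the inputs other than $r$ is weighted by the product of their $Q$-values. We use these series to define $T_Q$ for all non-negative $Q$ with mass at most one on each $\Sigma_\kappa$. It is still continuous in $Q$.

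Feed independent pairs of letters into the random gates. Suppose that the pair $(\sigma,\sigma)$ has probability $R(\sigma)$ and that the change $e$ has probability $q(e)$. Let $q'$ be the vector of probabilities of changes at the outputs. By considering the event that exactly one input carries a change, we obtain
\begin{equation}\label{eq:pairs}
q'\ge T_Rq.
\end{equation}
If the number of inputs has finite second moment, then two or more inputs carry changes with probability $O(\|q\|^2)$. In this case $q'=T_Rq+O(\|q\|^2)$, and $T_R$ is also Lipschitz in $R$.

\begin{lemma}\label{lem:lower}
If $0<\theta\le1$ and $\theta<\rho_0$, then $\inf_\ell b_\ell\theta^{-\ell}>0$.
\end{lemma}

\begin{proof}
Let $R_\ell$ and $q_\ell$ describe the law of $(\Xi_{\kappa,\ell},\Xi'_{\kappa,\ell})$ as above, so that $b_\ell=\|q_\ell\|=\|P-R_\ell\|$. Since $P$ is a fixed point, $\Pr(\Xi_{\kappa,\ell}=\sigma\mid\cF_\ell)$ is a martingale in $\ell$. Its second moment is $R_\ell(\sigma)$. Hence $R_\ell(\sigma)$ is non-decreasing and lies between $P(\sigma)^2$ and $P(\sigma)$. In particular $b_\ell$ is non-increasing, and we are done unless $b_\ell\to0$.

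Suppose that $b_\ell\to0$. Then $R_\ell\to P$, and $R_\ell$ has the same support as $P$. So $T_{R_\ell}\ge g_\ell T$ for some positive numbers $g_\ell\to1$. The vector $q_0$ is positive on all changes within the support of $P$. By~\eqref{eq:pairs}, there is $c>0$ such that
\[
b_\ell\ge g_0\cdots g_{\ell-1}\|T^\ell q_0\|\ge c\,g_0\cdots g_{\ell-1}\|T_0^\ell\|\ge c\,g_0\cdots g_{\ell-1}\,\rho_0^\ell.
\]
Since $g_\ell\rho_0>\theta$ for large $\ell$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The formula for $\rho$ is Lemma~\ref{lem:radii}. By Fact~\ref{fact:local} and Lemma~\ref{lem:transfer}, for fixed $s,t$ the number of directed edges on which $\mu(s)$ and $\mu(t)$ differ is \whp
\[
n\sum_\kappa m_\kappa\Pr\bigl(X_\kappa(s)\ne X_\kappa(t)\bigr)+o(n).
\]
Lemmas~\ref{lem:tree}(ii) and~\ref{lem:lower} give the required bound for all large $t$.
\end{proof}

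\subsection{When stability suffices}

\begin{proof}[Proof of Proposition~\ref{prop:criteria}]
By Fact~\ref{fact:contraction}, $Q_t\to P$ exponentially fast. For (a) and (c) it suffices to show that $c_t$ decays exponentially. Indeed, Lemma~\ref{lem:tree}(ii) gives $b_{s+1}\le2\sum_{t\ge s}c_t$. Lemma~\ref{lem:lower} then gives $\rho_0<1$, and Lemma~\ref{lem:radii} gives $\rho<1$.

In (a) and (b), let $f:\Sigma\to\mathbb Z$ be strictly increasing on each alphabet.

(a) We have $c_t\le\langle f,Q_{t+1}-Q_t\rangle$, which decays exponentially.

(b) For a given depth $\ell$, the maps $A_u$ are all order-preserving or all order-reversing. Such a map is constant unless it separates the least letter $0_\kappa$ from the greatest letter $1_\kappa$ of its domain. By~\eqref{eq:powers},
\[
I_\ell\le\sum_\kappa\bigl|\langle f,J^\ell(\one_{1_\kappa}-\one_{0_\kappa})\rangle\bigr|.
\]
So $\rho\le\lambda<1$ by~\eqref{eq:influence}.

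(c) Let $R_t$ and $q_t$ now describe the law of $(X_\kappa(t),X_\kappa(t+1))$. By assumption $\|q_t\|=c_t$ is summable, and hence so is $\eps_t=c_t+\|Q_t-P\|$. We have $\|R_t-P\|\le\eps_t$, and the number of inputs of a gate has finite second moment. So~\eqref{eq:pairs} and the remarks after it give
\begin{equation}\label{eq:twosided}
q_{t+1}\ge(1-O(\eps_t))\,Tq_t,\qquad q_{t+1}=Tq_t+o(\|q_t\|).
\end{equation}
For large $t$, the first relation implies that $q_{t+j}\ge\frac12T^jq_t$ for all $j$. Hence $T^jq_t\to0$ as $j\to\infty$. As $q_t$ and $T$ are non-negative, $q_t$ lies in the span of those unit vectors $\one_e$ for which $T^j\one_e\to0$. Again by non-negativity, this span is invariant under $T$, and on it $T$ has spectral radius less than one. Choose a norm on the span in which $T$ is a contraction. The second relation in~\eqref{eq:twosided} then shows that $q_t$ decays exponentially.
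\end{proof}

\section{Concluding remarks}

For a stable limit with $\rho=1$, Theorem~\ref{thm:sharp} rules out exponential convergence. We have not determined when the messages nevertheless settle at a slower rate. By Proposition~\ref{prop:criteria}, this case does not arise for monotone processes.

The lower bound in Theorem~\ref{thm:sharp} concerns fixed times. When $0<\rho=\rho_0<1$, we expect that $(1+o(1))\ln n/\ln(1/\rho)$ rounds are also necessary to reach the final orbit, but we have proved only the upper bound. When $\rho=0$, Theorem~\ref{thm:main} gives $o(\ln n)$ rounds. It would be interesting to know which rules and degree distributions allow the bound $O(\ln\ln n)$ that holds for peeling below the core threshold~\cite{JMT}.

\end{document}
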